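\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\Len}[1]{|{\rm MST}(#1)|}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\probe}[4]{\begin{scope}[xshift=#1cm]
  \foreach \a/\b in {#2} {\draw (\a,\b) circle[radius=2.5pt];}
  \foreach \a/\b in {#3} {\fill (\a,\b) circle[radius=2.5pt];}
  \node at (2.5,-3.2) {#4};
\end{scope}}

\title{A Short Proof for the MST-ratio of the Hexagonal Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the points of a finite set blue and white. The \emph{MST-ratio} is the total length of the minimum spanning trees of the two colors, relative to the length of the minimum spanning tree of all points. Cultrera di Montesano, Draganov, Edelsbrunner and Saghafian proved that the supremum MST-ratio of the hexagonal lattice is $1.25$. We give a short proof, which translates a nested sequence of small point sets over the lattice and records for each translation where a second color first appears. It gives the asymptotic statement in the plane as well as the non-asymptotic inequality on the torus.
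\end{abstract}

\section{Introduction}
\label{sec:1}

Chromatic topological data analysis \cite{CDES23} quantifies how thoroughly differently colored points are mixed. One of its measures can be defined without any topology.

\begin{definition}
For a finite set, $X$, in a metric space, let $\Len{X}$ be the length of a minimum spanning tree of $X$, with $\Len{\emptyset}=0$. The \emph{MST-ratio} of a finite set, $A$, and a subset, $B \subseteq A$, is
\begin{align}
  \mu(A,B) &= \frac{\Len{B} + \Len{A \setminus B}}{\Len{A}} .
\end{align}
\end{definition}

Dumitrescu, Pach and T\'oth \cite{DPT23} bound the maximum of this ratio from below for several classes of planar sets, and Jabal Ameli, Motiei and Saghafian \cite{JMS24} study its average and the complexity of maximizing it. The main result of Cultrera di Montesano, Draganov, Edelsbrunner and Saghafian \cite{CDES24} says that the supremum MST-ratio of the hexagonal lattice is $1.25$. Their proof, which is the only one we know of, thickens the points of one color to hexagons. It sorts the thickenings into rooms, houses, blocks and compounds at every scale, and it counts backyards and four kinds of satellites to find enough short edges of the other color.

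\smallskip
We replace this hierarchy by a count of lattice points. The length of a minimum spanning tree is determined by the number of components at each distance threshold. We choose one small point set, a \emph{probe}, for each of a sequence of thresholds, and we push it against the components. Each component thereby marks enough positions to pay for itself, and no position is marked twice because the probes are nested. This proves the bound on the torus (Theorem~\ref{thm:torus} in Section~\ref{sec:3}), from which we recover the results of \cite{CDES24} on planar lattices (Theorem~\ref{thm:plane} in Section~\ref{sec:2}). No result of \cite{CDES24} is assumed.

\smallskip
From \cite{CDES24} we take the extremal coloring, the passage to the torus, the plan of paying for long edges with lattice points near the components, and the special role of the lengths $\sqrt3$, $2$, $\sqrt7$, $3$. Growing disjoint regions around components resembles the moat packings of J\"unger and Pulleyblank \cite{JuPu93}, and the contours in Section~\ref{sec:3.5} go back to Peierls \cite{Pei36}. Pushing a probe against a set is a variant of the folklore proof of $\#(S+P) \geq \#S + \#P - 1$ by extreme points. What is new here is the sequence of probes and the count that treats both colors and all scales at once.

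\section{Lattices in the Plane}
\label{sec:2}

We begin with a standard formula; see e.g.\ \cite{AvBe92}. Let $X$ be finite and non-empty, with all distances at least $1$. Its \emph{$t$-components} are the components of the graph that joins points at distance at most $t$, and $k_X(t)$ is their number. By Kruskal's greedy algorithm \cite{Kru56}, exactly $k_X(t)-1$ edges of a minimum spanning tree are longer than $t$. Hence,
\begin{align}
  \Len{X} &= \#X - 1 + \int_1^\infty (k_X(t) - 1) \, dt .
  \label{eqn:integral}
\end{align}

Let $\Lambda \subseteq \mathbb{R}^2$ be a lattice with shortest basis $\uu, \vv$, scaled so that $1 = \|\uu\| \leq \|\vv\|$. A \emph{row} consists of the lattice points on a line parallel to $\uu$. Write $\Lambda_n$ for the $n^2$ points $i\uu + j\vv$ with $-n/2 < i,j \leq n/2$, and note that $\Len{\Lambda_n} = n^2 + O(n)$. For $B \subseteq \Lambda$, we define $\mu(\Lambda,B)$ as the limit of $\mu(\Lambda_n, B \cap \Lambda_n)$, if it exists. The \emph{hexagonal lattice} has the basis $\uu = (1,0)$, $\vv = \frac12 (1,\sqrt3)$.

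\begin{theorem}[\cite{CDES24}]
\label{thm:plane}
Over all planar lattices, $\sup_\Lambda \sup_B \mu(\Lambda,B) = 2$ and $\inf_\Lambda \sup_B \mu(\Lambda,B) = \frac54$. The infimum is attained by the hexagonal lattice.
\end{theorem}

We split the theorem into three claims. The first two are easy, and we include them for completeness, mostly following \cite{CDES24}.

\subsection{Bounds for the Supremum}

\begin{claim}
No lattice has an MST-ratio larger than $2$, and some lattice has MST-ratio $2$.
\end{claim}
\begin{proof}
Given $X \subseteq \Lambda_n$, join its consecutive points within each row, at total length at most $n^2$. Then pick one point of $X$ from each row that has one. These at most $n$ points span a set of diameter $O(n)$, so by packing disks they have at most $\min\{n, O(n^2/t^2)\}$ $t$-components for $t$ up to this diameter. By \eqref{eqn:integral}, they can be connected at length $O(n^{3/2})$. Thus $\Len{X} \leq n^2 + O(n^{3/2})$ for both colors, which gives the upper bound. If $\|\vv\| \geq 2$ and we color $i\uu+j\vv$ by the parity of $i$, then all edges of both trees have length at least $2$, so the bound is attained.
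\end{proof}

\subsection{Bounds for the Infimum}

\begin{claim}
Every lattice satisfies $\mu(\Lambda, 2\Lambda) \geq \frac54$.
\end{claim}
\begin{proof}
The distance to the nearest point of the same color is $2$ for the points of $2\Lambda$, it is $1$ for the points in the rows that avoid $2\Lambda$, and it is $\delta = \min\{2, \|\vv\|\}$ for the remaining quarter of the points. Rooting the two trees shows that the sum of these distances over $\Lambda_n$ is a lower bound for their total length, up to $O(1)$. Edges parallel to $\uu$ and $\vv$ realize this sum up to $O(n)$. Hence, $\mu(\Lambda,2\Lambda) = \frac24 + \frac12 + \frac{\delta}{4} \geq \frac54$.
\end{proof}

\begin{claim}
\label{clm:hex}
The hexagonal lattice satisfies $\max_{B \subseteq \Lambda_n} \mu(\Lambda_n, B) \leq \frac54 + O\big(\frac{\log n}{n}\big)$.
\end{claim}

This is the difficult bound. It follows from Lemma~\ref{lem:plane} and Theorem~\ref{thm:torus} below.

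\section{Probing the Hexagonal Lattice on the Torus}
\label{sec:3}

From now on, $\Lambda$ is the hexagonal lattice. Given a $2$-dimensional sublattice, $\Gamma \subseteq \Lambda$, the quotient $\Lambda/\Gamma$ is a finite set on the flat torus $\mathbb{R}^2/\Gamma$, and we measure distances on this torus.

\subsection{From the Plane to the Torus}
\label{sec:3.1}

\begin{lemma}
\label{lem:plane}
If $X'$ is the image of $X \subseteq \Lambda_n$ in $\Lambda/n\Lambda$, then $\Len{X} \leq \Len{X'} + O(n \log n)$, uniformly in $X$.
\end{lemma}
\begin{proof}
Obtain the torus by gluing the sides of a rhombus, $R \supseteq \Lambda_n$, of side length $n$, and let $1 \leq t \leq 2n$. A $t$-component of $X$ whose points are all farther than $t$ from $\partial R$ is also a $t$-component of $X'$. In each of the others, pick a point within distance $t$ of $\partial R$. The disks of radius $t/2$ around these points are disjoint and lie in a region of area $O(nt)$. So $k_X(t) \leq k_{X'}(t) + O(n/t)$. Since $\Lambda_n$ has diameter less than $2n$, the inequality follows from \eqref{eqn:integral}.
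\end{proof}

\subsection{The Theorem and the Plan}
\label{sec:3.2}

\begin{theorem}
\label{thm:torus}
Let $\Gamma$ be a $2$-dimensional sublattice of $m\Lambda$, for an integer $m \geq 4$, and let $\Delta = \Lambda/\Gamma$ have $N$ points. Every partition of $\Delta$ into non-empty sets $B$ and $W$ satisfies
\begin{align}
  \Len{B} + \Len{W} &\leq \tfrac54 (N-2) .
  \label{eqn:main}
\end{align}
Consequently, the maximum MST-ratio of $\Lambda/n\Lambda$ converges to $\frac54$ from below.
\end{theorem}

To derive the consequence, note that $\Len{\Delta} = N-1$. By \eqref{eqn:main}, all MST-ratios of $\Lambda/n\Lambda$ are less than $\frac54$ for $n \geq 4$. (For $n=2$, the only other even value, all distances are $1$ and the ratios are at most $1$.) Conversely, let $B$ consist of the points $i\uu+j\vv$ with $i,j \in \{0, 2, \ldots, 2\lfloor n/2 \rfloor - 2\}$. No two of these numbers differ by $\pm1$ modulo $n$, whereas every non-zero lattice vector shorter than $2$ has a coefficient $\pm1$. So the distances in $B$ are at least $2$, and the two trees have total length at least $n^2 + \lfloor n/2 \rfloor^2 - 3$.

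\smallskip
It remains to prove \eqref{eqn:main}. We call $B$ \emph{blue} and $W$ \emph{white}, and we let $X$ stand for either color. The hypothesis on $\Gamma$ enters in two ways: its non-zero vectors have length at least $4$, and $\Delta$ has at least four rows, which are cyclically ordered by adding $\vv$. Section~\ref{sec:3.3} introduces the probes, and Section~\ref{sec:3.4} deals with components that wind around the torus. Section~\ref{sec:3.5} pays for the first threshold, Section~\ref{sec:3.6} pays for all others, and Section~\ref{sec:3.7} takes the sum.

\subsection{Thresholds and Probes}
\label{sec:3.3}

Let $t_1, t_2, \ldots$ be the \emph{thresholds} $1, \frac74, 2, \frac{11}{4}, 3, 4, 5, \ldots$, and let $p_i = 4(t_{i+1} - t_i)$ be the \emph{prices} $3, 1, 3, 1, 4, 4, 4, \ldots$. We abbreviate $k_i(X) = k_X(t_i)$. Since $k_X$ is non-increasing, \eqref{eqn:integral} gives
\begin{align}
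  \Len{X} &\leq \#X - 1 + \tfrac14 \sum\nolimits_{i \geq 1} p_i \, (k_i(X) - 1) .
  \label{eqn:riemann}
\end{align}
The first \emph{probe} is the upward triangle $P_1 = \{0, \uu, \vv\}$. The others arise by adding a single point at the bottom or by lengthening every row; see Figure~\ref{fig:probes}. With $q_2 = \uu - \vv$ and $q_4 = 2\uu - 2\vv$, we set
\begin{align}
  P_i &= \begin{cases}
    P_{i-1} \cup \{q_i\}         & \text{if } i = 2, 4; \\
    P_{i-1} \cup (P_{i-1} + \uu) & \text{if } i = 3 \text{ or } i \geq 5.
  \end{cases}
\end{align}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[x={(0.5cm,0cm)}, y={(0.25cm,0.433cm)}]
  \probe{0}{}{0/0,1/0,0/1}{$P_1$}
  \probe{2.2}{0/0,1/0,0/1}{1/-1}{$P_2$}
  \probe{4.4}{0/0,1/0,0/1,1/-1}{1/1,2/0,2/-1}{$P_3$}
  \probe{7.0}{0/0,1/0,0/1,1/-1,1/1,2/0,2/-1}{2/-2}{$P_4$}
  \probe{9.6}{0/0,1/0,0/1,1/-1,1/1,2/0,2/-1,2/-2}{2/1,3/0,3/-1,3/-2}{$P_5$}
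\end{tikzpicture}
\caption{The first five probes, with the $p_i$ new points of $P_i$ in \emph{black}. From top to bottom, their rows have $(1,2)$, $(1,2,1)$, $(2,3,2)$, $(2,3,2,1)$, $(3,4,3,2)$ points, centered on a vertical line.}
\label{fig:probes}
\end{figure}

We need three properties of the probes.
\begin{description}
  \item[(i)] The diameter of $P_i$ is at most $t_i$.
  \item[(ii)] For $i = 3$ and $i \geq 5$, the probe $P_{i-1}$ occupies $p_i$ consecutive rows.
  \item[(iii)] For $i = 2, 4$, each vector in $P_{i-1} - q_i$ either has length at most $t_{i-1}$ and leads one or two rows up, or it is \emph{steep}, which means its angle with the upward vertical is less than $30^\circ$.
\end{description}
For (i), the first five diameters are $1, \sqrt3, 2, \sqrt7, 3$, and each further step adds at most $1$. (In $P_5$, points that are $0,1,2,3$ rows apart differ horizontally by at most $3, \frac52, 2, \frac32$, respectively.) Property (ii) holds by construction. For (iii), we list the vectors, with the steep ones after the semicolon:
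\begin{align*}
  P_1 - q_2 &= \{ \vv-\uu,\ \vv;\ \ 2\vv-\uu \} , \\
  P_3 - q_4 &= \{ \vv-\uu,\ \vv,\ 2\vv-2\uu,\ 2\vv-\uu,\ 2\vv;\ \ 3\vv-2\uu,\ 3\vv-\uu \} .
\end{align*}

\subsection{Turning the Torus}
\label{sec:3.4}

A \emph{$t$-loop} is a closed walk through points of one color whose steps are lattice vectors of length at most $t$. The sum of the steps belongs to $\Gamma$ and is called the \emph{period}. The loop is \emph{bad} if its period is non-zero and either horizontal or, up to sign, steep. A $t$-component is \emph{regular} if it contains no bad $t$-loop, and it is \emph{tall} if it meets more than one row. Note that for $t \leq t'$, a $t$-component inside a regular $t'$-component is again regular.

\begin{lemma}
\label{lem:turn}
After a rotation by $0^\circ$, $60^\circ$ or $120^\circ$, the following holds for both colors and every $t$: all $t$-components, with at most one exception, are regular.
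\end{lemma}
\begin{proof}
Modulo $180^\circ$, the directions of bad periods form the set $\{0^\circ\} \cup (60^\circ, 120^\circ)$, and the three rotated copies of this set are pairwise disjoint. Suppose the same color violates the claim for two of the rotations, at thresholds $t \leq t'$. The first violation supplies a $t$-loop, $L$. The second supplies two $t'$-loops in different $t'$-components, whose periods are not parallel to that of $L$. Closed curves on the torus with linearly independent periods intersect, so $L$, drawn with straight steps, meets each of the two. Two loops that meet have vertices within distance $t'/2$ of a common point, so they lie in the same $t'$-component. This is a contradiction. Hence, each color excludes at most one of the three rotations.
\end{proof}

The rotation preserves $\Lambda$ and the hypothesis on $\Gamma$, so we assume it has been carried out. Write $\tau_i(X)$ for the number of $t_i$-components of $X$ that are both regular and tall.

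\subsection{Contours}
\label{sec:3.5}

The unit length edges triangulate the torus. An edge or triangle is \emph{mixed} if its vertices show both colors. Let $M$ be the number of points $x \in \Delta$ for which the upward triangle $x + P_1$ is mixed.

\begin{lemma}
\label{lem:contours}
$M \geq 2 + \sum_{X \in \{B,W\}} \left[ 3 (k_1(X) - 1) + \tau_1(X) \right]$.
\end{lemma}
\begin{proof}
Every mixed triangle has exactly two mixed edges, and every mixed edge lies in two mixed triangles. The mixed triangles thus form disjoint cycles, called \emph{contours}, along which upward and downward triangles alternate. The blue vertices of a contour belong to a single $1$-component, and so do its white vertices. Consider the graph whose nodes are the $K = k_1(B) + k_1(W)$ $1$-components and whose arcs are the contours. It is connected because the triangulation is, so there are at least $K-1$ contours.

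Consecutive upward triangles of a contour differ by a unit vector. A contour with at most three upward triangles therefore closes up in the plane, as $\Gamma$ has no non-zero vector shorter than $4$. It then consists of the six triangles around a point that is a $1$-component by itself. If $\sigma$ counts these one-point components, we get $M \geq 4(K-1) - \sigma = 2 + 3(K-2) + (K - \sigma)$. Finally, $K - \sigma \geq \tau_1(B) + \tau_1(W)$ because a tall component has more than one point.
\end{proof}

\subsection{Contacts}
\label{sec:3.6}

For $i \geq 2$, we call $x \in \Delta$ an \emph{$i$-contact} of $X$ if $x + P_i$ contains a point of $X$ but $x + P_{i-1}$ does not. By (i), the points of $X$ in $x + P_i$ belong to a single $t_i$-component, which we say \emph{owns} the contact.

\begin{lemma}
\label{lem:contacts}
Let $S$ be a regular $t_i$-component of $X$.
\begin{description}
  \item[(a)] If $i = 3$ or $i \geq 5$, then $S$ owns at least $p_i$ $i$-contacts. If $i = 3$ and $S$ is tall, it owns at least four.
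  \item[(b)] If $i = 2$ or $i = 4$, then $S$ owns an $i$-contact or contains a tall $t_{i-1}$-component.
\end{description}
\end{lemma}
\begin{proof}
To prove (a), let $Y = S - P_{i-1}$ be the set of $x \in \Delta$ for which $x + P_{i-1}$ meets $S$. By (ii), $Y$ meets at least $p_i$ rows. If $i = 3$ and $S$ is tall, then $Y$ meets two different triples of consecutive rows, and therefore at least four rows. So it suffices to find a contact owned by $S$ in every row that meets $Y$.

No row lies entirely in $Y$. Otherwise, let its points be $x + j\uu$, with $j$ taken modulo the size, $r$, of the row, and choose $z_j \in P_{i-1}$ with $x + j\uu + z_j \in S$. The steps $(z_{j+1} + \uu) - z_j$ are differences of points in $P_i$, so by (i) they form a $t_i$-loop in $S$. Its period is $r\uu$, which contradicts the regularity of $S$. Every row that meets $Y$ thus contains a point $x \notin Y$ with $x + \uu \in Y$. Then $x + P_i$ meets $S$, so all its points of color $X$ belong to $S$. None of them lies in $x + P_{i-1}$, so $x$ is an $i$-contact owned by $S$.

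\smallskip
To prove (b), assume $S$ contains no tall $t_{i-1}$-component. The vectors in $P_{i-1} - q_i$ have length at most $t_i$. If from every point of $S$ one of the steep vectors among them led to a point of $X$, we could follow such steps inside $S$ until a point repeats. A sum of steep vectors is steep, so this would give a bad loop. Hence, there is a point $s \in S$ from which none of these steep vectors leads to $X$. By (iii), each of the other vectors leads from $s$ to a different row, within distance $t_{i-1}$. It does not lead to $X$ either, because the $t_{i-1}$-component of $s$ is not tall. So $s - q_i$ is an $i$-contact owned by $S$.
\end{proof}

\subsection{Adding Up}
\label{sec:3.7}

Let $\gamma_i(X)$ be the number of $i$-contacts of $X$. By Lemma~\ref{lem:turn}, at least $k_i(X) - 1$ of the $t_i$-components are regular. Suppressing $X$ in the notation, Lemma~\ref{lem:contacts} gives
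\begin{align}
  \gamma_2 &\geq (k_2 - 1) - \tau_1 , &
  \gamma_3 &\geq 3 (k_3 - 1) + \tau_3 , \label{eqn:gamma23} \\
  \gamma_4 &\geq (k_4 - 1) - \tau_3 , &
  \gamma_i &\geq 4 (k_i - 1) \quad \text{for } i \geq 5 . \label{eqn:gamma45}
\end{align}
No point $x \in \Delta$ is counted twice by the numbers $M$, $\gamma_i(B)$, $\gamma_i(W)$. Indeed, if $x$ is a contact of one color, then $x + P_1$ is entirely of the other color, and the index of the contact is the smallest $i$ for which $x + P_i$ shows both colors. We add \eqref{eqn:gamma23} and \eqref{eqn:gamma45}, for both colors, to Lemma~\ref{lem:contours}. The terms $\tau_1$ and $\tau_3$ cancel, which leaves
\begin{align}
  N &\geq M + \sum_{X \in \{B,W\}} \sum_{i \geq 2} \gamma_i(X)
     \geq 2 + \sum_{X \in \{B,W\}} \sum_{i \geq 1} p_i \, (k_i(X) - 1) .
\end{align}
By \eqref{eqn:riemann}, we conclude that $\Len{B} + \Len{W} \leq (N-2) + \frac14 (N-2)$. This proves Theorem~\ref{thm:torus}, and with it Claim~\ref{clm:hex} and Theorem~\ref{thm:plane}. \qed

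\section{Discussion}
\label{sec:4}

The proof works because the hexagonal lattice contains nested sets of $3$, $4$, $7$, $8$, $12$ points with diameters $1$, $\sqrt3$, $2$, $\sqrt7$, $3$. For the extremal coloring, $B = 2\Lambda$, the count wastes no position: three quarters of the upward triangles are mixed, and the remaining positions are $2$-contacts of $B$. We close with three questions.
\begin{itemize}
  \item For even $n \geq 4$, the maximum total length of the two trees in $\Lambda/n\Lambda$ lies between $\frac54 n^2 - 3$ and $\frac54 n^2 - \frac52$. For $n=6$, the sublattice of index $3$ gives $23 + 11\sqrt3$, which exceeds the lower value, $42$. Is the lower value the maximum for all large even $n$?
  \item The value $\sqrt3$ is proposed in \cite{CDES24} for three colors. Our count uses that a position can be a contact of only one color, which fails if there are three. What could take the place of this property?
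  \item The value $\frac98$ is proposed in \cite{CDES24} for the FCC lattice in $\mathbb{R}^3$. Does this lattice contain a sequence of probes that proves it?
\end{itemize}

\end{document}
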